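\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Positive and local Tingley problems]{The positive and the local Tingley problems for uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be infinite dimensional uniformly convex real Banach spaces with closed generating cones, and let $S_E^+$ and $S_F^+$ be their sets of positive unit vectors. We prove that every metric preserving bijection between nonempty connected open subsets of $S_E^+$ and $S_F^+$ is the restriction of a unique affine homeomorphism from $E$ onto $F$. The norms need not be smooth, and the cones need not have interior points. A cone may also be the whole space, so the theorem applies to arbitrarily small open pieces of ordinary unit spheres.

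We deduce that a metric preserving bijection from $S_E^+$ onto $S_F^+$ extends to an isometric order isomorphism if, in addition, the spaces are Banach lattices, symmetric operator spaces or noncommutative $L^p$-spaces, or if their norms are regular and smooth. Examples show that in the general theorem ``affine'' cannot be improved to ``linear'', and uniform convexity cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Tingley}, Tingley asked whether a metric preserving bijection between the unit spheres of two real Banach spaces must come from a linear isometry. A positive solution has recently been given in \cite{OpenAI}; see also \cite{NT} for boundaries of finite dimensional convex bodies. One would like to know how much of the sphere is needed for such a conclusion. For an ordered Banach space $E$, the natural candidate is the \emph{positive unit sphere}
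$$S_E^+:=\{x\in E_+:\|x\|=1\}.$$
The following question goes back to Peralta \cite{Peralta18}, and is Problem 1 in the paper \cite{LNW} of Leung, Ng and Wong.

\begin{problem}\label{prob}
Suppose that $E$ and $F$ are ordered Banach spaces with generating cones. Does every metric preserving bijection $\Phi:S_E^+\to S_F^+$ extend to a positive linear isometry from $E$ onto $F$?
\end{problem}

The answers that we know of concern particular spaces. They are positive for
\begin{itemize}
\item Schatten classes and $B(H)$ (see \cite{Nagy,Peralta19}, and \cite{LNW-diam} for further work on operator algebras);
\item preduals of von Neumann algebras \cite{Mori} and noncommutative $L^2$-spaces \cite{LNW-tran};
\item the spaces $L^p(\mu)$, $1\le p\le\infty$, and $C(X)$ \cite{LNW};
\item some spaces of differentiable, Lipschitz or absolutely continuous functions \cite{EHKL,Lin}.
\end{itemize}
For noncommutative $L^p$-spaces, there are also results with a spherical shell in place of the sphere \cite{LNW-shell}. As observed in \cite{LNW}, that method needs line segments, and a strictly convex sphere has none.

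In this paper we treat all infinite dimensional uniformly convex spaces, with arbitrary closed generating cones. We show that $\Phi$ always extends to an affine homeomorphism, and that this remains true when $\Phi$ is only given between connected open subsets of the positive unit spheres (Theorem \ref{thm:main}). Taking $E_+=E$ gives a counterpart, for spheres, of Mankiewicz's theorem \cite{Mank} on open sets. In particular, the metric of an arbitrarily small cap determines such a space up to isomorphism (Corollary \ref{cor:local}). Problem \ref{prob} as stated has a negative answer, since a translation can occur (Example \ref{eg}). For the usual ordered spaces, however, the extension is an isometric order isomorphism (Theorem \ref{thm:linear} and Corollary \ref{cor:classes}). We do not treat finite dimensional spaces, or Banach lattices that are not uniformly convex.

Let us describe the proof. The argument of \cite{OpenAI} follows chords through an interior point to their opposite ends, and these ends need not lie in the given piece of the sphere. Our argument is local. We first match norming functionals in $E$ and $F$, in the spirit of Figiel \cite{Figiel}, and find that $\Phi$ almost preserves linear relations between small chords. If the sphere is rough, this already forces $\Phi$ to be affine. (That a lack of smoothness can help is known from the two dimensional work \cite{BC}.) Otherwise, $\Phi$ has a H\"older continuous derivative. We then compare parallel chords in $E$ with parallel chords in $F$ through a return operator; a return map for concurrent chords is central in \cite{OpenAI}. An inequality for inscribed polygons restricts the spectrum of this operator, and shows that any two derivatives of $\Phi$ differ by a compact operator. Finally, Gaussian concentration produces circles on the sphere of an ultrapower on which $\Phi$ is affine. The centres of these circles fill out a region inside the ball, where line segments are available.

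Section \ref{s:2} contains the preliminaries. The rough case and the smooth case are settled in Sections \ref{s:3} and \ref{s:4}, and we return to Problem \ref{prob} in Section \ref{s:5}.

\section{Notations and preliminaries}\label{s:2}

\subsection{Cones and spheres}
Banach spaces are real. For spectral theory we pass to the complexification, normed by $\sup_t\|\mathrm{Re}(e^{it}u)\|$. We write $B(x,r)$ for a closed ball, and put
$$\nu(u):=u/\|u\|\quad\text{and}\quad \partial(u):=\{\varphi\in E^*:\|\varphi\|\le1;\ \varphi(u)=\|u\|\}.$$
Note that $\|\nu(u)-x\|\le2\|u-x\|$ if $\|x\|=1$. The letter $C$ denotes constants that may change from line to line. A map is \emph{affine on} a set if it agrees there with an affine map defined on the affine hull. This can be tested on finite subsets.

A \emph{cone} $E_+$ is a nonempty closed convex set that is stable under multiplication by non-negative scalars. It is \emph{proper} if $E_+\cap(-E_+)=\{0\}$; we do not assume this before Section \ref{s:5}. If the cone is \emph{generating}, i.e., $E=E_+-E_+$, then by the Krein--\v Smulian theorem there is $\kappa\ge1$ such that every $h\in E$ can be written as
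\begin{equation}\label{eq:gen}
h=p-p',\qquad p,p'\in E_+,\quad \|p\|,\|p'\|\le\kappa\|h\|.
\end{equation}

We fix a free ultrafilter on $\BN$ and denote the corresponding ultrapower of $E$ by $\wh E\supseteq E$ (see \cite{Heinrich}). It is uniformly convex if $E$ is. The classes of bounded sequences in $E_+$ form a cone $\wh E_+$ that again satisfies \eqref{eq:gen}, and $S_{\wh E}^+$ consists of the classes of sequences in $S_E^+$.

\begin{lem}\label{lem:geom}
Let $E$ be uniformly convex, of dimension at least two, with a generating cone.

\noindent
(a) The affine hull of a nonempty open subset of $S_E^+$ is $E$.

\noindent
(b) For $d>0$, there are $\eta_0\in(0,1/2]$ and $C$ with the following property. Let $x,y\in S_E^+$ with $\|x-y\|\ge d$, and let $0<\eta\le\eta_0$. For each $p\in E_+\cap B(0,\eta)$, there is a unique $\lambda\in(1/2,1]$ with
$$y(p):=x+\lambda\big((1+\eta)y+p-x\big)\in S_E^+.$$
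Moreover, $\|y(p)-y\|\le C\eta$, and $p\mapsto y(p)$ is $C$-Lipschitz.

\noindent
(c) For $k\in\BN$, there is $C_k$ with the following property. Given $w,h_1,\dots,h_k\in E$, $\eta>0$ and $\delta\in(0,1)$, there is $p\in E_+\cap B(0,\eta)$ such that
$$|(\varphi-\varphi')(h_i)|\le C_k\delta\|h_i\|\qquad(i=1,\dots,k)$$
whenever $\varphi\in\partial(u)$, $\varphi'\in\partial(u')$ and $u,u'\in B(w+p,\delta^2\eta)$.
\end{lem}
\begin{proof}
(a) Let $x$ be in the open set and $p\in E_+\setminus\BR x$. By strict convexity, the points $\nu(x+tp)$ with $t\ge0$ small are not collinear. Hence the affine hull contains the linear span of $x$ and $p$. These planes span $E$.

\noindent
(b) Choose $\eta_0$, depending only on $d$, with $\|x+y\|/2\le1-2\eta_0$. Let $u=(1+\eta)y+p$ or $u=y$. Then $\|u\|\ge1$, $\|u-y\|\le2\eta$ and $\|x+u\|/2\le1-\eta_0$. So the convex function $\lambda\mapsto\|x+\lambda(u-x)\|$ equals $1$ at a unique $\lambda_u\in(1/2,1]$, and has slope at least $2\eta_0$ to the right of $\lambda_u$. The corresponding point is positive, as it lies between $x$ and $u$. If $u'$ is another such vector and $\lambda_u\le\lambda_{u'}$, then
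$$2\eta_0(\lambda_{u'}-\lambda_u)\le\|x+\lambda_{u'}(u-x)\|-1\le\|u-u'\|.$$
Since $\lambda_y=1$, both estimates follow.

\noindent
(c) By \eqref{eq:gen}, we have $h_i=2k\kappa\|h_i\|(q_{2i-1}-q_{2i})$ with $q_j\in E_+$ and $\|q_j\|\le1/(2k)$. For $t\in[0,1]^{2k}$, put $p=\eta\sum_jt_jq_j$ and
$$\Delta_j:=\|w+p+\delta\eta q_j\|+\|w+p-\delta\eta q_j\|-2\|w+p\|\ge0.$$
As a function of $t_j$, the norm $n(t_j)=\|w+p\|$ is $\eta$-Lipschitz, so that
$$\int_0^1\Delta_j\,dt_j=\Big(\int_1^{1+\delta}-\int_0^\delta\Big)\big(n(s)-n(s-\delta)\big)\,ds\le2\eta\delta^2.$$
Thus there is $t$ with $\Delta_j\le4k\eta\delta^2$ for all $j$. For $\varphi$ and $\varphi'$ as in the statement,
$$\delta\eta(\varphi-\varphi')(q_j)\le\|u+\delta\eta q_j\|-\|u\|+\|u'-\delta\eta q_j\|-\|u'\|\le\Delta_j+4\delta^2\eta.$$
By symmetry, $|(\varphi-\varphi')(q_j)|\le(4k+4)\delta$.
\end{proof}

\subsection{Two perturbation lemmas}
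The first lemma is Graves' theorem \cite{Graves} for cones. The second is the principle of linearized instability \cite[Theorem 5.1.5]{Henry}. We prove them in the forms needed.

\begin{lem}\label{lem:Graves}
Let $\CC$ be a cone in a Banach space, and let $D$ be a bounded operator from that space to a Banach space $Z$. Suppose that each $z\in Z$ equals $Dw$ for some $w\in\CC$ with $\|w\|\le c\|z\|$. Let $\CF:\CC\cap B(0,r)\to Z$ satisfy $\CF(0)=0$, with $\CF-D$ being $1/(2c)$-Lipschitz. Then each $z$ with $\|z\|\le r/(2c)$ equals $\CF(w)$ for some $w\in\CC$ with $\|w\|\le2c\|z\|$.
\end{lem}
\begin{proof}
Put $w_0=0$ and $w_{i+1}=w_i+u_i$, where $u_i\in\CC$ satisfies $Du_i=z-\CF(w_i)$ and $\|u_i\|\le c\|z-\CF(w_i)\|$. Inductively, $\|z-\CF(w_i)\|\le2^{-i}\|z\|$. Take $w=\lim w_i$.
\end{proof}

\begin{lem}\label{lem:unstable}
Let $T$ be a bounded operator on a Banach space $Y$ with spectral radius $\rho>1$. Let $\Theta$ map a neighbourhood of $0$ into $Y$ with $\|\Theta(b)-Tb\|\le C\|b\|^{1+\alpha}$, where $\alpha>0$. If $\eps>0$ is small enough, then for every $m\in\BN$ there are $b_0,\dots,b_m$ with
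$$b_{k+1}=\Theta(b_k),\qquad\|b_k\|\le3\eps\rho^{k-m}\qquad\text{and}\qquad\|b_m\|\ge\eps/4.$$
\end{lem}
\begin{proof}
The operator $T$ has an approximate eigenvalue of modulus $\rho$. The real part $u$ of a suitable unimodular multiple of an approximate eigenvector satisfies $\|T^ku\|\le2\rho^k$ ($0\le k\le m$) and $\|T^mu\|\ge\rho^m/2$. Put $b_0=\eps\rho^{-m}u$. Fix $\rho_1\in(\rho,\rho^{1+\alpha})$, so that $\|T^k\|\le C\rho_1^k$. If the asserted upper bound holds for all indices $i<k$, then
$$\|b_k-T^kb_0\|\le C\sum_{i<k}\rho_1^{k-1-i}(3\eps\rho^{i-m})^{1+\alpha}\le C'(\eps\rho^{k-m})^{1+\alpha},$$
with $C'$ independent of $k$, $m$ and $\eps$. If $C'\eps^\alpha\le1/4$, the assertions follow by induction.
\end{proof}

\subsection{Small chords}\label{ss:small}
Until Theorem \ref{thm:main}, $E$ and $F$ are infinite dimensional uniformly convex spaces with generating cones, and $\Phi:O\to O'$ is a metric preserving bijection between
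$$O=\{x\in S_E^+:\|x-x_0\|<r_0\}\quad\text{and}\quad O'=\{x'\in S_F^+:\|x'-\Phi x_0\|<r_0\},$$
where $x_0\in S_E^+$ and $0<r_0<1$. Applying $\Phi$ termwise, we obtain a map of the same kind for $\wh E$ and $\wh F$, which is again denoted by $\Phi$. We set $\alpha:=1/7$.

\begin{lem}\label{lem:match}
For $k\in\BN$ and $d>0$, there are $C$ and $\eps_0>0$ with the following property. Let $x,y\in O$ with $\|x-y\|\ge d$ and $\|y-x_0\|\le r_0-d$. Let $0<\eps\le\eps_0$ and $z_i,z_i'\in O\cap B(x,\eps)$ for $i=1,\dots,k$. Then there is $y^*\in O\cap B(y,C\eps^\alpha)$ such that
$$|\psi(\Phi z_i-\Phi z_i')-\varphi(z_i-z_i')|\le C\eps^\alpha\|z_i-z_i'\|\qquad(i=1,\dots,k)$$
for all $\varphi\in\partial(y^*-x)$ and $\psi\in\partial(\Phi y^*-\Phi x)$.
\end{lem}
\begin{proof}
Put $\delta=\eps^\alpha$. Apply Lemma \ref{lem:geom}(c) with $\eta=\delta$, $w=(1+\eta)y-x$ and $h_i=z_i-z_i'$, and let $y_1=y(p)$ be as in Lemma \ref{lem:geom}(b). Then $\|y_1-y\|\le C\delta$. Since $y_1-x=\lambda(w+p)$ with $\lambda>1/2$, the norming functionals of points of $B(y_1-x,\delta^3/2)$ differ by at most $C\delta\|h_i\|$ on $h_i$.

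Repeat this in $F$, starting with $\Phi x$ and $\Phi y_1$, and with $\eta=\delta^4$. We obtain $y^*\in O$ with $\|y^*-y_1\|\le C\delta^4$ such that the norming functionals of points of $B(\Phi y^*-\Phi x,\delta^6/2)$ differ by at most $C\delta\|h_i\|$ on $\Phi z_i-\Phi z_i'$.

If $\eps=\delta^7$ is small, then for $z\in O\cap B(x,\eps)$ the first ball contains $y^*-z$ and the second contains $\Phi y^*-\Phi z$. A difference $\|u\|-\|u'\|$ always lies between the values at $u-u'$ of norming functionals of $u'$ and of $u$. Hence the number
$$\|y^*-z_i'\|-\|y^*-z_i\|=\|\Phi y^*-\Phi z_i'\|-\|\Phi y^*-\Phi z_i\|$$
is within $C\delta\|h_i\|$ of both $\varphi(z_i-z_i')$ and $\psi(\Phi z_i-\Phi z_i')$.
\end{proof}

\begin{lem}\label{lem:almost}
There are $r_1\in(0,r_0)$ and constants $C_0,C_1,\dots$ such that
$$\Big\|\sum_{i=1}^k\lambda_i(\Phi z_i-\Phi z_i')\Big\|\le C_0\Big\|\sum_{i=1}^k\lambda_i(z_i-z_i')\Big\|+C_k\eps^\alpha\sum_{i=1}^k|\lambda_i|\,\|z_i-z_i'\|$$
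whenever $x\in O\cap B(x_0,r_1)$, $\eps>0$, $z_i,z_i'\in O\cap B(x,\eps)$ and $\lambda_i\in\BR$.
\end{lem}
\begin{proof}
Fix $y_0\in O$ with $0<\|y_0-x_0\|\le3r_0/5$, and put $r_1=\|y_0-x_0\|/3$. Fix $\eta$ so small that $\eta\le\eta_0$ and $C\eta\le r_1$ in Lemma \ref{lem:geom}(b), for the space $F$ and $d=r_1$. By enlarging $C_k$, we may assume that $\eps$ is small.

Let $u\ne0$ be the sum on the left. Write $\eta u/(\kappa\|u\|)=p_+-p_-$ with $p_\pm\in F_+\cap B(0,\eta)$, and put $w_\pm=(1+\eta)\Phi y_0+p_\pm-\Phi x$. Lemma \ref{lem:geom}(b) gives $y_\pm\in O\cap B(y_0,r_1)$ with $\Phi y_\pm-\Phi x\in(1/2,1]w_\pm$. Apply Lemma \ref{lem:match} to $y_\pm$ with $d=r_1$, and let $\varphi_\pm$ and $\psi_\pm$ be functionals as in its conclusion. Then $\psi_\pm(w_\pm)\ge\|w_\pm\|-C\eps^\alpha$, whence
$$\|w_++w_-\|\ge2\max\|w_\pm\|-\max|\psi_\pm(w_+-w_-)|-C\eps^\alpha.$$
On the other hand, $\|w_\pm\|\le3$ and $\|w_+-w_-\|=\eta/\kappa$. So uniform convexity gives $\|w_++w_-\|\le2\max\|w_\pm\|-c$ with a fixed $c>0$. For small $\eps$, it follows that $\|u\|\le C_0\max|\psi_\pm(u)|$. It remains to estimate $\psi_\pm(u)$ by Lemma \ref{lem:match}.
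\end{proof}

We say that the sphere is \emph{H\"older smooth} near $x_0$ if there is $C$ with
\begin{equation}\label{eq:sag}
1-\|z+z'\|/2\le C\|z-z'\|^{1+\alpha}\qquad\big(z,z'\in O\cap B(x_0,r_1/2)\big),
\end{equation}
and that it is \emph{rough} otherwise.

\section{The case of a rough sphere}\label{s:3}

On a rough sphere, small chords generate the radial direction as well as the tangential ones.

\begin{prop}\label{prop:rough}
If \eqref{eq:sag} fails for every $C$, then $\Phi$ is affine on $O$.
\end{prop}
\begin{proof}
Choose $z_n,z_n'\in O\cap B(x_0,r_1/2)$ such that $\eps_n=\|z_n-z_n'\|$ and $s_n=1-\|z_n+z_n'\|/2$ satisfy $s_n>n\eps_n^{1+\alpha}$. As $s_n\le\eps_n/2$, we have $\eps_n\to0$, and we only consider large $n$. Put $x_n=\nu(z_n+z_n')$. For $p\in E_+\cap B(0,1)$ and $t=\|x_n+\eps_np\|$, one has
$$x_n=\frac{(x_n-z_n)+(x_n-z_n')}{2s_n}\quad\text{and}\quad p=\frac{t}{\eps_n}\big(\nu(x_n+\eps_np)-x_n\big)+\frac{t-1}{\eps_n}\,x_n.$$
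By \eqref{eq:gen}, we can therefore select, for each $h\in E$, a representation
$$h=\sum_{i=1}^4\lambda_i(u_i-x_n),\qquad u_i\in O\cap B(x_n,2\eps_n),\qquad\sum_i|\lambda_i|\,\|u_i-x_n\|\le m_n\|h\|,$$
where $m_n=C(1+\eps_n/s_n)$. Note that $\eps_n^\alpha m_n\to0$. Define $L_n(h):=\sum_i\lambda_i(\Phi u_i-\Phi x_n)$. Lemma \ref{lem:almost}, with $k=4$ and $k=12$, gives $\|L_n(h)\|\le C\|h\|$ and
$$\|L_n(ah+bh')-aL_n(h)-bL_n(h')\|\le C\eps_n^\alpha m_n(\|ah\|+\|bh'\|).$$
Hence $(L_n)$ induces a bounded linear operator $L:\wh E\to\wh F$.

From now on we work in the ultrapowers. Let $\wh O=\{y\in S_{\wh E}^+:\|y-x_0\|<r_0\}$, and let $x\in\wh O$ be the class of $(x_n)$. Applying Lemma \ref{lem:match} termwise, we see that for every $y\in\wh O\setminus\{x\}$ and $h\in\wh E$,
\begin{equation}\label{eq:match}
\text{there are $\varphi\in\partial(y-x)$ and $\psi\in\partial(\Phi y-\Phi x)$ with }\psi(Lh)=\varphi(h).
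\end{equation}
We will show that the Lipschitz map $\Delta(y):=L(y-x)-(\Phi y-\Phi x)$ vanishes on $\wh O$, which proves the proposition.

Fix $y\ne x$ and a small $\eta>0$. For $p\in\wh F_+\cap B(0,\eta)$, Lemma \ref{lem:geom}(b) gives $y_p\in\wh O\cap B(y,C\eta)$, Lipschitz in $p$, with
$$\Phi y_p-\Phi x\in(1/2,1]\big((1+\eta)\Phi y+p-\Phi x\big).$$
For small $s\in(0,1)$, apply Lemma \ref{lem:Graves} to $D(p,q)=q-p$, $\CF(p,q)=q-p-s(\Delta(y_p)-\Delta(y_0))$ and $z=s\Delta(y_0)$. We obtain $p,q\in\wh F_+\cap B(0,\eta)$ with $q=p+s\Delta(y_p)$. Put $w=\Phi y_p-\Phi x$ and $h=y_p-x$, so that $\|w\|=\|h\|$ and $Lh=w+\Delta(y_p)$. Then $\Phi y_q-\Phi x$ is a positive multiple of $w+t\Delta(y_p)$ for some $t\in(0,1)$.

By \eqref{eq:match} for $y_p$ and $h$, some $\psi\in\partial(w)$ vanishes at $\Delta(y_p)$. Thus the norm is at least $\|w\|$ on the line $w+\BR\Delta(y_p)$. By \eqref{eq:match} for $y_q$ and the same $h$, some $\psi'\in\partial(w+t\Delta(y_p))$ satisfies $\psi'(Lh)\le\|h\|$. Thus
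$$\|w+t\Delta(y_p)\|=(1-t)\psi'(w)+t\psi'(Lh)\le\|w\|.$$
Strict convexity now gives $\Delta(y_p)=0$. Letting $\eta\to0$, we conclude that $\Delta(y)=0$.
\end{proof}

\section{The case of a H\"older smooth sphere}\label{s:4}

Until Theorem \ref{thm:main}, we assume \eqref{eq:sag}. For $u\in E_+$ near $x_0$, put
$$f(u):=\|u\|\,\Phi(\nu(u))\quad\text{and}\quad\tilde f(u):=(f(u),\|u\|)\in F\oplus_1\BR.$$
These maps are Lipschitz, and $f^{-1}$ is obtained from $\Phi^{-1}$ in the same way.

\begin{lem}\label{lem:diff}
(a) There are $r>0$ and uniformly bounded operators $\Lambda_u=(L_u,\theta_u):E\to F\oplus_1\BR$, for $u\in W:=\{u\in E_+:\|u-x_0\|<r\}$, such that
\begin{equation}\label{eq:Taylor}
\|\tilde f(u')-\tilde f(u)-\Lambda_u(u'-u)\|\le C\|u'-u\|^{1+\alpha},\qquad\|\Lambda_{u'}-\Lambda_u\|\le C\|u'-u\|^\alpha
\end{equation}
for $u,u'\in W$. The same holds for $f^{-1}$ near $\Phi x_0$, with the same $r$ and with operators $(L'_u,\theta'_u)$.

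\noindent
(b) Let $x\ne y$ be in $W\cap S_E^+$. Then $\theta_x(y)<\theta_x(x)=1$, $L_xx=\Phi x$ and $\theta'_{\Phi x}L_x=\theta_x$. The operator $L_x$ is invertible, and is isometric on $\ker\theta_x$.
\end{lem}
\begin{proof}
(a) Let $z,z'\in O$ be near $x_0$. Put $\eps=\|z-z'\|$ and $z_s=(1-s)z+sz'$ for $s\in[0,1]$. The function $1-\|z_s\|=\|\nu(z_s)-z_s\|$ is concave and non-negative, so \eqref{eq:sag} bounds it by $C\eps^{1+\alpha}$. Lemma \ref{lem:almost}, applied to the chords from $\nu(z_s)$ to $z$ and to $z'$, gives
$$\|\Phi(\nu(z_s))-(1-s)\Phi z-s\Phi z'\|\le C\eps^{1+\alpha}.$$
In particular, the inequality in \eqref{eq:sag} also holds near $\Phi x_0$, and what follows applies to $f^{-1}$ as well. By homogeneity, for $u,u'\in E_+$ near $x_0$ and $s\in[0,1]$,
\begin{equation}\label{eq:second}
\|\tilde f((1-s)u+su')-(1-s)\tilde f(u)-s\tilde f(u')\|\le C\|u-u'\|^{1+\alpha}.
\end{equation}
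Put $h=u'-u$ and $q(t)=(\tilde f(u+th)-\tilde f(u))/t$. By \eqref{eq:second}, we have $\|q(st)-q(t)\|\le Ct^\alpha\|h\|^{1+\alpha}$ for $s\in[1/2,1]$ and $t\in(0,1]$. So $\Lambda_uh:=\lim_{t\downarrow0}q(t)$ exists, and the first estimate in \eqref{eq:Taylor} holds. The map $\Lambda_u$ is defined and positively homogeneous on $\BR_+(E_+-u)\supseteq E_+$, and it is additive there by \eqref{eq:second}. By \eqref{eq:gen} and the Lipschitz property, it extends to a linear operator of norm at most $C$. For $p\in E_+$ with $\|p\|=\|u'-u\|$, both $\Lambda_{u'}p$ and $\Lambda_up$ are within $C\|p\|^{1+\alpha}$ of $\tilde f(u'+p)-\tilde f(u')$. Together with \eqref{eq:gen}, this gives the second estimate.

\noindent
(b) Homogeneity gives $\Lambda_xx=(\Phi x,1)$, and strict convexity gives $\theta_x(y-x)<0$. Differentiating the identities $\|f(u)\|=\|u\|$, $f^{-1}\circ f=\mathrm{id}$ and $f\circ f^{-1}=\mathrm{id}$ in positive directions, we obtain $\theta'_{\Phi x}L_x=\theta_x$ and $L'_{\Phi x}=L_x^{-1}$. Let $h=p-p'\in\ker\theta_x$ with $p,p'\in E_+$. The points $\nu(x+tp)$ and $\nu(x+tp')$ differ by $th+o(t)$, and their images differ by $tL_xh+o(t)$. Hence $\|L_xh\|=\|h\|$.
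\end{proof}

The following is the main step.

\begin{prop}\label{prop:compact}
For $x,y\in W\cap S_E^+$, the operator $L_x-L_y$ is compact.
\end{prop}
\begin{proof}
\emph{Step 1: the return operator.}
Let $v=y-x\ne0$. Let $\varphi$ be a multiple of a norming functional of $v$ with $\varphi(v)=1$. Put
$$X:=\ker\varphi,\qquad\pi u:=u-\varphi(u)v,\qquad[u]:=u/\varphi(u)-v.$$
For $u$ near $v$, the vector $[u]\in X$ records the direction of $u$. The derivative of $[\,\cdot\,]$ at $v$ is $\pi$. Define $X'$, $\pi'$ and $[\,\cdot\,]'$ in the same way from $\Phi y-\Phi x$. Since $\theta_x(v)<0<\theta_y(v)$, the projection $\pi$ maps each of $\ker\theta_x$ and $\ker\theta_y$ isomorphically onto $X$, and similarly in $F$. So there are isomorphisms $M_x,M_y:X\to X'$ with
$$M_x\pi h=\pi'L_xh\quad(h\in\ker\theta_x)\qquad\text{and}\qquad M_y\pi h=\pi'L_yh\quad(h\in\ker\theta_y).$$
Put $R:=M_x^{-1}M_y$. On the closed subspace
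$$X_0:=\{h\in X\cap\ker\theta_y:L_x^{-1}L_yh\in X\cap\ker\theta_x\},$$
which has finite codimension, $R$ agrees with $L_x^{-1}L_y$ and is isometric. We claim that
\begin{equation}\label{eq:claim}
\text{the spectrum of $R$ contains no $\lambda\ne1$ with $|\lambda|=1$.}
\end{equation}

Let us first see why this suffices. For an operator $A$ on the complexification of $X$, let $\|A\|_e$ be the infimum of the norms of its restrictions to closed subspaces of finite codimension. This seminorm is submultiplicative and vanishes exactly on the compact operators \cite{LS}. We have $\|R\|_e\le1$ and $\|R^{-1}\|_e\le1$. In the Banach algebra obtained from this seminorm, the spectrum of $R$ therefore lies in the unit circle, and so equals $\{1\}$ by \eqref{eq:claim}. By Gelfand's theorem \cite{Gelfand}, an element $a$ of a unital Banach algebra with spectrum $\{1\}$ and $\sup_{m\in\BZ}\|a^m\|<\infty$ is the unit. Thus $R-I$ is compact, and hence so is $L_x-L_y$.

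\smallskip\noindent
\emph{Step 2: an expanding operator.}
Suppose that $\lambda$ violates \eqref{eq:claim}. For $|\mu|>1$, the operator $\mu-R$ is bounded below on the complexification of $X_0$, so it is semi-Fredholm. As it is invertible for large $\mu$, the spectrum of $R$ outside the closed unit disc is countable \cite[IV.5]{Kato}. Choose $n$ and an $n$-th root of unity $\omega_0\ne1$ with $|\omega_0-\lambda|<|1-\lambda|$. For $\gamma>1$, the numbers
$$\mu_\omega:=1+\gamma(\omega-1)\qquad(\omega^n=1,\ \omega\ne1)$$
lie outside the closed unit disc. We fix $\gamma>1$ such that none of them is in the spectrum of $R$, and such that $|\mu_{\omega_0}-\lambda|<|1-\lambda|$.

Let $Y=X^n$ with the maximum norm, the indices being taken modulo $n$. Let $Q:Y\to Y$ be the projection that subtracts the mean of the coordinates, and let $Y_0=QY$. We let $R$ act coordinatewise, and put $(G\eta)_j:=\eta_j+\gamma(\eta_{j+1}-\eta_j)$. The complexification of $Y_0$ is the direct sum, over $\omega\ne1$, of the spaces of sequences $(\omega^j\xi)_j$, and $G$ acts on these as $\mu_\omega$. So $G-R$ is invertible on $Y_0$, and we may define
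$$T:=I+(I-G)(G-R)^{-1}Q.$$
On the summand for $\omega_0$, this operator is $(I-R)(\mu_{\omega_0}-R)^{-1}$. Its spectral radius is thus at least $|1-\lambda|/|\mu_{\omega_0}-\lambda|>1$.

\smallskip\noindent
\emph{Step 3: inscribed polygons.}
For small $w=(p_j,q_j)_j\in\CC:=E_+^{2n}$, put
$$\tilde x_j=\nu(x+p_j),\quad\tilde y_j=\nu(y+q_j),\quad a_j=\tilde y_j-\tilde x_j,\quad c_j=a_j+\gamma(\tilde y_{j+1}-\tilde y_j),$$
$$\CF(w):=\Big(([c_j])_j,\ Q\big(M_x^{-1}[\Phi\tilde y_j-\Phi\tilde x_j]'\big)_j\Big)\in Y\times Y_0.$$
For arbitrary $w\in E^{2n}$, put $\xi_j=\pi(p_j-\theta_x(p_j)x)$, $\eta_j=\pi(q_j-\theta_y(q_j)y)$ and
$$Dw:=\big(G\eta-\xi,\ Q(R\eta-\xi)\big).$$
By Lemma \ref{lem:diff} and the chain rule, $\CF-D$ is $Cs^\alpha$-Lipschitz on $\CC\cap B(0,s)$ for small $s$, and $([a_j])_j=\eta-\xi+O(\|w\|^{1+\alpha})$. Moreover, if $Dw=(b,e)$, then $(G-R)Q\eta=Qb-e$, and therefore
\begin{equation}\label{eq:linear}
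\eta-\xi=b+(I-G)Q\eta=Tb-(I-G)(G-R)^{-1}e.
\end{equation}

Let us check that $D$ satisfies the hypothesis of Lemma \ref{lem:Graves}. Given $(b,e)\in Y\times Y_0$, the choice $\eta=(G-R)^{-1}(Qb-e)$, $\xi=G\eta-b$ yields $w\in E^{2n}$ with $Dw=(b,e)$ and $\|w\|\le C\|(b,e)\|$. It remains to make $w$ positive. By \eqref{eq:gen}, there is $u\in E_+$ with $\|u\|\le C\|w\|$ such that all $u+p_j$ and $u+q_j$ are positive. As $\theta_x(y)<1$ and $\theta_y(x)<1$, there are $s,t\in[0,C\|u\|]$ with
$$s(1-\theta_x(y))-\theta_x(u)=t(1-\theta_y(x))-\theta_y(u).$$
Add $u+sy$ to each $p_j$ and $u+tx$ to each $q_j$. Since $\pi x=\pi y$, this adds one and the same vector to all $\xi_j$ and $\eta_j$. So $Dw$ is unchanged, and now $w\in\CC$.

Consequently, for every small $b\in Y$ we can select $w\in\CC$ with $\CF(w)=(b,0)$ and $\|w\|\le C\|b\|$. Put $\Theta(b):=([a_j])_j$ for this $w$. Since $Dw=(b,0)+O(\|b\|^{1+\alpha})$, Relation \eqref{eq:linear} gives
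$$\|\Theta(b)-Tb\|\le C\|b\|^{1+\alpha}.$$

\smallskip\noindent
\emph{Step 4: the contradiction.}
As the second component of $\CF(w)$ is zero, the chords $\Phi\tilde y_j-\Phi\tilde x_j$ are positive multiples of one vector. If $\psi$ is a norming functional of this vector, then
$$\sum_j\|\tilde y_j-\tilde x_j\|=\sum_j\psi(\Phi\tilde y_j-\Phi\tilde x_j)=\sum_j\psi(\Phi\tilde y_{j+1}-\Phi\tilde x_j)\le\sum_j\|\tilde y_{j+1}-\tilde x_j\|.$$
So the convex function $t\mapsto\sum_j\|a_j+t(\tilde y_{j+1}-\tilde y_j)\|$ is no larger at $0$ than at $1$, and hence than at $\gamma$. In other words, $\sum\|a_j\|\le\sum\|c_j\|$. Also $\sum a_j=\sum c_j$, and therefore
$$\sum_j\varphi(a_j)\big(\|v+[a_j]\|-\|v\|\big)\le\sum_j\varphi(c_j)\big(\|v+[c_j]\|-\|v\|\big).$$
All terms are non-negative, because $\|v+\xi\|\ge\|v\|$ for $\xi\in X$. The factors $\varphi(a_j)$ and $\varphi(c_j)$ are $1+O(\|b\|)$. Writing $\CE(b):=\sum_j(\|v+b_j\|-\|v\|)$, we obtain
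$$\CE(\Theta(b))\le(1+C\|b\|)\,\CE(b).$$
Let $b^{(0)},\dots,b^{(m)}$ be the orbit given by Lemma \ref{lem:unstable}, for a fixed small $\eps$. The sum of the norms of its terms is bounded independently of $m$. Thus $\CE(b^{(m)})\le C\CE(b^{(0)})\le C\rho^{-m}$. On the other hand, some coordinate $\xi$ of $b^{(m)}$ has $\eps/4\le\|\xi\|\le3\eps$. As $\|v+\xi/2\|\ge\|v\|$, uniform convexity bounds $\|v+\xi\|-\|v\|$ below by a positive number independent of $m$. This contradiction proves \eqref{eq:claim}.
\end{proof}

Put $r_2=r/4$, $W_0=E_+\cap B(x_0,r_2)$ and $L=L_{x_0}$. Consider the map
$$K(u):=\big(f(u)-Lu,\ \|u\|\big),\quad\text{with derivative}\quad K_u:=(L_u-L,\theta_u).$$
Its termwise extension to the ultrapower is also denoted by $K$. Below, $|\cdot|$ is the Euclidean norm, and $g,g',g''$ are independent standard Gaussian vectors.

\begin{lem}\label{lem:unif}
For $\eps>0$, there is $C_\eps$ such that
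$$\BE\|K_uVg\|\le\eps\,\BE\|Vg\|+C_\eps\|V\|$$
for all $u\in W_0$, all $m\in\BN$ and all linear maps $V:(\BR^m,|\cdot|)\to E$.
\end{lem}
\begin{proof}
By homogeneity, $K_u=K_{\nu(u)}$, so we may take $u\in S_E^+\cap B(x_0,r/2)$. We claim that the images of the unit ball of $F^*$ under $(L_u-L)^*$ have $\eps$-nets whose sizes are bounded by some $N$ independent of $u$. Otherwise, there are such points $u_n$ for which this image contains $n$ points at mutual distances at least $\eps$. The operator $\wh E\to\wh F$ induced by $(L_{u_n}-L)$ then has a non-compact adjoint. However, the estimates of Lemma \ref{lem:diff}(a) pass to the ultrapowers, with the same $r$ and with the induced operators. Hence so do Lemma \ref{lem:diff}(b) and Proposition \ref{prop:compact}, and the induced operator is compact. This proves the claim.

Adding $\theta_u$ to such a net, we get functionals $\xi_0,\dots,\xi_N$ of norm at most $C$ with $\|K_uh\|\le\eps\|h\|+\sum_i|\xi_i(h)|$ for $h\in E$. Finally, $\BE|\xi_i(Vg)|\le C\|V\|$.
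\end{proof}

We need two classical theorems (see \cite{Pisier-book}). By Dvoretzky's theorem, there are linear maps $T_n:\BR^n\to E$ with $|e|\le\sqrt n\,\|T_ne\|\le2|e|$. By Pisier's theorem \cite{Pisier82}, the uniformly convex space $E$ is $K$-convex; that is,
\begin{equation}\label{eq:Kconvex}
\BE\Big\|\sum_{i=1}^mg_i'\,\BE\big(g_i''H(g'')\big)\Big\|^2\le C\,\BE\|H(g'')\|^2
\end{equation}
for square integrable $H:\BR^m\to E$, with $C$ independent of $m$. The rotation argument in the next proof is that of Maurey and Pisier (see \cite[Chapter 4]{Pisier-book}).

\begin{lem}\label{lem:disc}
Let $A\subseteq E_+\cap B(x_0,r_2/2)$ be separable and $0<\sigma<r_2/2$. There are $p\in\wh E$ and an injective linear map $J:\BR^2\to\wh E$ such that, for $a\in A$ and $|t|\le1$, one has $p+Jt\in\wh E_+\cap B(0,\sigma)$, and $K(a+p+Jt)$ depends only on $a$ and $|t|$.
\end{lem}
\begin{proof}
For a pair $h=(h_1,h_2)$ of vectors and $t\in\BR^2$, write $t\cdot h=t_1h_1+t_2h_2$. For $h\in E^2$, the set
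$$\CP(h):=\{u\in E:u+t\cdot h\in E_+\text{ whenever }|t|\le1\}$$
is closed and convex, and by \eqref{eq:gen} it has an element of norm at most $C\|h\|$. Let $P(h)$ be its element of least norm. The map $P$ is positively homogeneous, and is invariant under the action of plane rotations on pairs. Since $P(h)+P(h'-h)\in\CP(h')$, the function $\|P(\cdot)\|$ is Lipschitz, and this element of $\CP(h')$ has norm at most $\|P(h')\|+C\|h-h'\|$. By uniform convexity, $P$ is uniformly continuous on bounded sets. Thus, for each $\eps>0$,
\begin{equation}\label{eq:P}
\|P(h)-P(h')\|\le\eps(\|h\|+\|h'\|)+C_\eps\|h-h'\|.
\end{equation}

Let $T_n$ act on both components of $\BR^{2n}=(\BR^n)^2$, and let the Gaussian vectors take values in this space. For $z\in\BR^{2n}$, put $p_n(z):=\BE P(T_n(z+g''))$. Then $p_n(z)\in\CP(T_nz)$, and $p_n$ is invariant under plane rotations. It is continuously differentiable, with
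$$p_n'(z)e=\BE\big(\langle e,g''\rangle P(T_n(z+g''))\big).$$
Uniformly for $|z|\le4\sqrt n$, we have
\begin{equation}\label{eq:diffuse}
\|p_n(z)\|\le C,\qquad\BE\|p_n'(z)g'\|\le C,\qquad\|p_n'(z)\|\to0\quad(n\to\infty).
\end{equation}
The first bound is clear, and the second follows from \eqref{eq:Kconvex}. For the third, let $|e|=1$ and $g^*=g''-2\langle e,g''\rangle e$. Then
$$2p_n'(z)e=\BE\Big(\langle e,g''\rangle\big(P(T_n(z+g''))-P(T_n(z+g^*))\big)\Big),$$
and by \eqref{eq:P} this has norm at most $C\eps+CC_\eps/\sqrt n$.

For $a\in A$ and $|t|\le1$, put
$$Z(z)=Z_{a,t}(z):=a+\beta\big(p_n(z)+t\cdot T_nz\big).$$
Here $\beta>0$ is chosen, independently of $n$, so that the second summand has norm at most $\sigma$ for $|z|\le4\sqrt n$. For such $z$, we have $Z(z)\in W_0$. Let $g_s=g\cos s+g'\sin s$. Its derivative $\dot g_s$ is a standard Gaussian vector independent of $g_s$. The event $|g|,|g'|\le2\sqrt n$ has probability tending to one, and on this event
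$$\|K(Z(g))-K(Z(g'))\|\le\int_0^{\pi/2}\mathbf 1_{\{|g_s|\le4\sqrt n\}}\big\|K_{Z(g_s)}Z'(g_s)\dot g_s\big\|\,ds.$$
Conditioning on $g_s$ and using Lemma \ref{lem:unif} and \eqref{eq:diffuse}, we see that the expectation of the right side tends to zero. The same holds with $g$ replaced by its image under a plane rotation, which has the effect of rotating $t$ in $Z_{a,t}(g)$. Hence, if $|t|=|t'|\le1$, then
$$\mathbf 1_{\{|g|\le2\sqrt n\}}\big\|K(Z_{a,t}(g))-K(Z_{a,t'}(g))\big\|\to0\quad\text{in probability}.$$
With probability tending to one, we also have $|t\cdot g|\ge|t|\sqrt n/2$ for all $t\in\BR^2$. By a diagonal choice, we find values $z_n$ of $g$, for large $n$, that have this last property and norm at most $2\sqrt n$, and along which the above differences tend to zero for a countable dense set of triples $(a,t,t')$. Let $p$ and $Jt$ be the classes of $(\beta p_n(z_n))$ and $(\beta\,t\cdot T_nz_n)$. As $K$ is Lipschitz, they have the required properties.
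\end{proof}

\begin{prop}\label{prop:smooth}
If \eqref{eq:sag} holds, then $\Phi$ is affine on $O\cap B(x_0,r_2/8)$.
\end{prop}
\begin{proof}
Take finitely many points of this set, at least two. Let $H$ be their linear span, let $\Gamma$ be the interior in $H$ of the cone that they generate, and put $\Sigma=\Gamma\cap S_E^+$. The set $\Sigma$ is connected and lies in $B(x_0,r_2/4)$. Its affine hull is $H$, by Lemma \ref{lem:geom}(a). Since its closure contains the given points, it suffices to show that $\Phi$ is affine on $\Sigma$.

Apply Lemma \ref{lem:disc} to $A=\{a\in\Gamma:\|a-x_0\|<r_2/2\}$ and $\sigma<r_2/8$. Fix a unit vector $e\in\BR^2$ and put $N(a,s)=\|a+p+sJe\|$. This is an even convex function of $s\in[-1,1]$. By strict convexity it is not constant on any interval, so it is strictly increasing on $[0,1]$. On the open subset
$$\Omega:=\{a\in A:N(a,0)<1<N(a,1)\}$$
of $H$, the equation $N(a,\rho(a))=1$ therefore defines a continuous function $\rho:\Omega\to(0,1)$. By Lemma \ref{lem:disc}, the whole circle $\{a+p+Jt:|t|=\rho(a)\}$ lies in $S_{\wh E}^+$, and there is a continuous map $\Psi:\Omega\to\wh F$ with
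\begin{equation}\label{eq:Psi}
\Phi(a+p+Jt)=\Psi(a)+LJt\qquad(a\in\Omega;\ |t|=\rho(a)).
\end{equation}
If $|\rho(a)-\rho(b)|\le s\le\rho(a)+\rho(b)$, then $se=t-t'$ for some $t,t'$ with $|t|=\rho(a)$ and $|t'|=\rho(b)$. For such $s$, we get
\begin{equation}\label{eq:shift}
\|\Psi(a)-\Psi(b)+sLJe\|=\|a-b+sJe\|.
\end{equation}

Each point of $\Omega$ has a convex neighbourhood on which $3s/2\le\rho\le5s/2$, for some $s>0$. There, \eqref{eq:shift} holds for both $s$ and $2s$. Let $a,b$ be in this neighbourhood, with midpoint $m$. The two vectors
$$\Psi(a)-\Psi(m)+sLJe\quad\text{and}\quad\Psi(m)-\Psi(b)+sLJe$$
both have norm $\|(a-b)/2+sJe\|$, and their sum has twice this norm. By strict convexity, they are equal. So $\Psi$ preserves midpoints locally, and hence is affine on each component of $\Omega$.

Let $u\in\Sigma$ and $|\lambda-1|\le2\sigma$. Then $\lambda u\in A$, and $N(\lambda u,1/2)$ is a convex function of $\lambda$ that differs from $\lambda$ by at most $\sigma$. It equals $1$ for exactly one such $\lambda$, which depends continuously on $u$. Put $a_\sigma(u)=\lambda u$ for this value. Then $a_\sigma(\Sigma)$ is a connected subset of $\Omega$, so $\Psi$ is affine on it. Moreover, by \eqref{eq:Psi},
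$$\|a_\sigma(u)-u\|\le2\sigma\quad\text{and}\quad\|\Psi(a_\sigma(u))-\Phi u\|\le(3+\|L\|)\sigma.$$
Choose an affine basis $u_0,\dots,u_d$ of $H$ in $\Sigma$. As $\sigma\to0$, the barycentric coordinates of $a_\sigma(u)$ with respect to the $a_\sigma(u_i)$ converge to the coordinates $\beta_i$ of $u$ with respect to the $u_i$. It follows that $\Phi u=\sum_i\beta_i\Phi u_i$.
\end{proof}

Combining the two cases, we arrive at our main result.

\begin{thm}\label{thm:main}
Let $E$ and $F$ be infinite dimensional uniformly convex Banach spaces with closed generating cones, not necessarily proper. Let $U\subseteq S_E^+$ and $V\subseteq S_F^+$ be nonempty, connected and relatively open, and let $\Phi:U\to V$ be a metric preserving bijection. Then there are a unique linear homeomorphism $M:E\to F$ and a unique $c\in F$ such that
$$\Phi x=Mx+c\qquad(x\in U).$$
\end{thm}
\begin{proof}
Around each $x_0\in U$, we are in the setting of Subsection \ref{ss:small}. By Propositions \ref{prop:rough} and \ref{prop:smooth}, $\Phi$ agrees near $x_0$ with an affine map from $E$ to $F$. This map is unique by Lemma \ref{lem:geom}(a), so it does not depend on $x_0$, as $U$ is connected. Write it as $x\mapsto Mx+c$. The linear map $M$ is bounded on $U$, and hence on the vectors $x_0+p$ with $p\in E_+$ small. By \eqref{eq:gen}, it is continuous. The same argument applies to $\Phi^{-1}$, and the two affine maps are mutually inverse by Lemma \ref{lem:geom}(a).
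\end{proof}

\begin{cor}\label{cor:local}
A metric preserving bijection between nonempty connected open subsets of the unit spheres of two infinite dimensional uniformly convex Banach spaces extends uniquely to an affine homeomorphism between the spaces.
\end{cor}
\begin{proof}
Take $E_+=E$ and $F_+=F$.
\end{proof}

\section{The case of regular norms}\label{s:5}

The norm of an ordered Banach space is \emph{regular} if
$$\|u\|=\inf\{\|w\|:-w\le u\le w\}\qquad(u\in E).$$
In this case, the cone is proper and generating, and the norm is increasing on $E_+$. If $E$ is reflexive, the infimum is attained. We will also use the following condition on a cone.
\begin{itemize}
\item[(F)] For each $u\notin E_+$, there is a positive $\theta\in E^*$ with $\theta(u)<0$ that vanishes at two distinct points of $S_E^+$.
\end{itemize}

\begin{thm}\label{thm:linear}
Let $E$ and $F$ be infinite dimensional uniformly convex Banach spaces with proper generating cones. Assume that either both cones satisfy (F), or both norms are regular and smooth. Then every metric preserving bijection $\Phi:S_E^+\to S_F^+$ extends uniquely to a linear homeomorphism $M:E\to F$ with $ME_+=F_+$. If both norms are regular, then $M$ is an isometry.
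\end{thm}
\begin{proof}
The positive unit spheres are connected, so Theorem \ref{thm:main} gives $\Phi x=M(x+b)$ with $b\in E$. We claim that
\begin{equation}\label{eq:b}
b\in E_+\quad\text{and}\quad M^{-1}F_+\subseteq E_+.
\end{equation}

Assume (F). Let $\theta$ be a positive functional vanishing at distinct $x,y\in S_E^+$. There are $\lambda>1$ and $z\in S_E^+$ with $\Phi z=\lambda(\Phi x+\Phi y)/2$. Then $z=\lambda(x+y)/2+(\lambda-1)b$, so $(\lambda-1)\theta(b)=\theta(z)\ge0$. By (F), we have $b\in E_+$. Hence $M^{-1}S_F^+=S_E^++b\subseteq E_+$.

Assume instead that the norms are regular and smooth. Let $\theta\in E^*$ be positive and of norm one. By reflexivity and regularity, $\theta(x)=1$ for some $x\in S_E^+$. The norming functional $\theta'$ of $\Phi x$ is positive, being the derivative of an increasing norm. For $p\in E_+$, the curve $\Phi(\nu(x+tp))$ lies on the unit sphere and has initial velocity $M(p-\theta(p)x)$. So $\theta'M=\lambda\theta$ for some $\lambda\in\BR$. Evaluating at $z-x$, with $z\in S_E^+\setminus\{x\}$, shows that $\lambda>0$. Thus $\theta\ge0$ on $M^{-1}F_+$, and so $M^{-1}F_+\subseteq E_+$. In particular, $u+\|u\|b\in E_+$ for all $u\in E_+$. Iterating this, starting from some $u_0\in E_+\setminus\BR b$, we get $u_0+t_kb\in E_+$ with $t_k\ge k\,\mathrm{dist}(u_0,\BR b)$. Dividing by $t_k$ and letting $k\to\infty$ gives $b\in E_+$. This proves \eqref{eq:b}.

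Applied to $\Phi^{-1}$, the claim gives $-Mb\in F_+$, whence $-b\in E_+$. So $b=0$. Therefore $M$ maps $E_+$ onto $F_+$ and preserves the norms of positive elements. If the norms are regular, it is an isometry.
\end{proof}

\begin{cor}\label{cor:classes}
Let $E$ and $F$ be infinite dimensional and uniformly convex. Suppose that each of them is
\begin{enumerate}
\item a Banach lattice; or
\item the self-adjoint part of the space $\mathcal X(\CM,\tau)$ of measurable operators associated with a semifinite von Neumann algebra $(\CM,\tau)$ and a symmetric Banach function space $\mathcal X$; or
\item the self-adjoint part of the Haagerup space $L^p(\CM)$ of a von Neumann algebra $\CM$, where $1<p<\infty$.
\end{enumerate}
Then every metric preserving bijection from $S_E^+$ onto $S_F^+$ extends uniquely to an isometric order isomorphism from $E$ onto $F$.
\end{cor}
\begin{proof}
We verify regularity and (F). Lattice norms are regular. In cases (2) and (3), let $-w\le u\le w$, let $e\in\CM$ be the support of $u_+$, and put $s=2e-1$. Then
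$$|u|\le ewe+(1-e)w(1-e)=(w+sws)/2,$$
so $\|u\|\le\|w\|$, with equality for $w=|u|$.

Now let $u_-\ne0$. In cases (2) and (3), choose a nonzero projection $e$ below the support of $u_-$, of finite trace in case (2). We may assume that $1-e$ dominates two nonzero orthogonal projections. Indeed, if it does not, then $e\CM e$ is infinite dimensional, and we split $e$ into three nonzero projections and keep one. Put $\theta=\tau(e\,\cdot)$ in case (2). In case (3), put $\theta=\mathrm{tr}(h\,\cdot)$ with a nonzero positive $h\in eL^{p/(p-1)}(\CM)e$. Then $\theta$ is positive, $\theta(u)<0$, and $\theta$ vanishes on the elements supported by $1-e$. This gives (F). In case (1), the lattice is reflexive and hence Dedekind complete, and the same argument works with band projections.
\end{proof}

We close with two examples that show the limits of Theorem \ref{thm:main}. In both, $H$ is an infinite dimensional Hilbert space.

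\begin{eg}\label{eg}
(a) \emph{A translation can occur.} Let $e\in H$ be a unit vector, and let $E=H$ with $E_+=\{u:\langle u,e\rangle\ge0.99\|u\|\}$. For $x,y\in S_E^+$, the vector $x-y$ is orthogonal to $x+y\in E_+$, so that $|\langle x-y,e\rangle|\le\|x-y\|/2$. Let $N_t$ be the Minkowski functional of the ball $B(te,1)$. Let $\chi$ be a smooth function on $[0,1]$ that is $0$ on $[0,1/2]$ and $1$ on $[0.9,1]$. For $u\ne0$, put $s=|\langle u,e\rangle|/\|u\|$ and
$$\|u\|_t:=\chi(s)N_t(\pm u)+(1-\chi(s))\|u\|,$$
the sign being that of $\langle u,e\rangle$. As $t\to0$, this function converges to the Hilbert norm, with its first two derivatives, uniformly on the unit sphere. So for small $t>0$ the Hessian of $\|\cdot\|_t^2$ is at least the identity, and $\|\cdot\|_t$ is an equivalent uniformly convex norm. Let $F=(H,\|\cdot\|_t)$, with the circular cone generated by $S_E^++te$. Then $x\mapsto x+te$ is a metric preserving bijection from $S_E^+$ onto $S_F^+$. By Lemma \ref{lem:geom}(a), it has no linear extension.

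\noindent
(b) \emph{Uniform convexity cannot be omitted.} Let $E=\BR\oplus_\infty H$, and let $F=\BR\oplus H$ have the unit ball $\{(s,z):\|z\|\le1;\ |s|\le1-\|z\|^2/4\}$. Take the circular cones for which
$$S_E^+=\{(1,z):\|z\|\le1/2\}\quad\text{and}\quad S_F^+=\{(1-\|z\|^2/4,\,z):\|z\|\le1/2\}.$$
In both sets, the distance between the points with parameters $z$ and $z'$ is $\|z-z'\|$. Hence $(1,z)\mapsto(1-\|z\|^2/4,z)$ is a metric preserving bijection that is not affine.
\end{eg}

\end{document}
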